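\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\BC}{\mathbb C}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\BQ}{\mathbb Q}
\newcommand{\BF}{\mathbb F}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cE}{\mathcal E}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\w}{\omega}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\ev}{\mathrm{ev}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\tr}{tr}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\begin{document}
\title{Modular Functions and Characters of Holomorphic Orbifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
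\maketitle

\section{Introduction}

This paper determines which modular functions are integral combinations of characters of holomorphic orbifolds with a given module category, up to a parity condition and finitely many congruences. The result holds for every twisted quantum double of every finite group. It is an analogue, for vertex operator algebras (VOAs), of Brauer's characterization of characters. We begin with the background to the problem.

A VOA is {\em strongly rational} if it is simple, self-dual, of CFT type, rational and $C_2$-cofinite. It is {\em holomorphic} if in addition it has only one simple module. A {\em holomorphic orbifold} is the fixed-point algebra $V^G$ of a finite group $G$ of automorphisms of a holomorphic VOA $V$. Dijkgraaf, Pasquier and Roche \cite{DPR} predicted that $V^G$ has the module category of a twisted quantum double $D^\w(G)$. The class $[\w]\in H^3(G,\BC^*)$ is called the {\em anomaly}. Mason and Ng \cite{MN} proposed to sort holomorphic orbifolds by {\em physical equivalence}, that is, by braided equivalence of module categories. For commutative doubles they classified the categories by quadratic forms and obtained all of them from lattices.

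The set of physical equivalence classes is now understood. Naidu and Nikshych \cite{NN} described the equivalences between arbitrary twisted doubles. The prediction of \cite{DPR} is a theorem \cite{Ki,DNR,Mc}, the required finiteness of $V^G$ being due to Carnahan and Miyamoto \cite{CM} for solvable groups and to Riesen \cite{Ri} in general. Combined with the work of Evans and Gannon \cite{EG}, this shows that every twisted double occurs.

Much less is known about the members of a given class. Their basic invariant is the {\em character}, the vector of graded dimensions of the simple modules. This is the same information as the twisted twining functions of generalized moonshine \cite{DLM}. The category constrains it in two ways: it is a vector-valued modular function, and its coefficients in the basis of simple objects are integers. Write $\cE(G,\w)$ for the group of all functions with these two properties. Write $\cC(G,\w)$ for the subgroup generated by the characters of holomorphic orbifolds with module category $D^\w(G)$-Mod. The central charge may be any positive multiple of 24; precise definitions are in section \ref{s2}. Our question is the following.

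\medskip
\noindent\hspace{0.5cm}($*$)\hspace{0.5cm}
\begin{minipage}[c]{4.6in}
Are there further relations or congruences satisfied by all the characters in a physical equivalence class? In other words, what is $\cE(G,\w)/\cC(G,\w)$?
\end{minipage}
\medskip

Some parity condition is to be expected. The invariant form on $V$ is symmetric, so a quaternionic irreducible representation of $G$ has even multiplicity in each weight space. Let $\cE^{\ev}(G,\w)$ consist of the functions whose components at self-dual simple objects have even coefficients. It contains $2\cE(G,\w)$, and both groups have infinite rank. We prove in Theorem \ref{main} that, for every finite group $G$ and every $\w$:
\begin{enumerate}
\item[(a)] the characters span the complex vector space of all weakly holomorphic modular functions for $D^\w(G)$;
\item[(b)] $\cC(G,\w)$ contains a subgroup of {\em finite index} in $\cE^{\ev}(G,\w)$;
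\item[(c)] for each odd prime $p$, the $p$-primary part of $\cE(G,\w)/\cC(G,\w)$, as a module over $\BZ[j]$, is supported at the $j$-invariants of {\em supersingular} elliptic curves.
\end{enumerate}
The theorem concerns integral combinations of characters. It does not say which functions are characters of a single VOA, and we do not compute the index in (b).

For a commutative double, (a) follows from M\"uller's solution of Eichler's basis problem for the Weil representation \cite{Mu}. We do not use that result. For noncommutative doubles we know of no earlier general result beyond the existence of a realization.

The answer has the shape suggested by elliptic cohomology. Modular functions for $D^\w(G)$ are the class functions of twisted equivariant elliptic cohomology \cite{De,Ga,BE}, and in the program of Segal, Stolz and Teichner \cite{ST} field theories play the role of representations. Statements (a) and (b) show that, at the level of characters, chiral theories already supply essentially enough representations. Statement (c) may be compared with the congruences conjectured by Lin and Pei \cite{LP} for $G=1$ and fixed central charge. These concern the point $j=0$, which is supersingular in characteristics 2 and 3.

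We also determine what a single character says about the anomaly. By Theorem \ref{iso}, two anomalies of $G$ are carried by holomorphic VOAs with the same McKay--Thompson series if, and only if, they agree on every cyclic subgroup. All the twisted twining functions can then be made equal up to roots of unity. Anomalies beyond level matching go back to Freed and Vafa \cite{FV}, and inequivalent doubles with equal modular data were found by Mignard and Schauenburg \cite{MS}.

The proof of the main theorem has two parts. The first produces virtual characters with prescribed leading terms, using Brauer induction, lattices and permutation orbifolds. Here we use the device of trivializing a cocycle on a larger group and gauging the kernel, as in \cite{EG,WWW}. This confines the obstruction to finitely many values of $j$ in each characteristic. The second part removes these values by means of isogenies. It rests on the appearance of Hecke operators in permutation orbifolds \cite{DMVV,Ga}, in the vector-valued form studied by Harvey and Wu \cite{HW}. It fails only at the supersingular curves, whose isogeny class is finite.

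Section \ref{s2} fixes notation and lists the results that we quote on VOAs. Section \ref{s3} describes two operations on characters, and section \ref{s4} constructs the characters to which they are applied. Leading terms are treated in section \ref{s5} and Hecke operators in section \ref{s6}. The two theorems are proved in sections \ref{s7} and \ref{s8}.

\section{Twisted Quantum Doubles And Their Realizations}\label{s2}

Cochains are normalized and take values in roots of unity. Let $G$ be a finite group and $\w$ a 3-cocycle. We write $\cZ(G,\w)$ for the modular category $D^\w(G)$-Mod, with positive dimensions; see \cite[\S2]{MN}. It is the Drinfeld center of $\mathrm{Vec}_G^\w$. An object is a $G$-graded space $X=\bigoplus X_g$ with a twisted action of $G$. The centralizer $C_G(g)$ acts projectively on $X_g$, with cocycle
$$
\theta_g(x,y)=\frac{\w(g,x,y)\,\w(x,y,g)}{\w(x,g,y)} .
$$
A $\theta_g$-projective representation $\xi$ of $C_G(g)$ determines an object $[g,\xi]$ supported on the class of $g$. The irreducible $\xi$ give the simple objects $X_i$.

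The action of $g$ on $X_g$ commutes with $C_G(g)$ and is the twist. If $g$ has order $n$, the twist $t$ of a simple object $[g,\xi]$ therefore satisfies
\begin{equation}\label{level}
t^n=\prod_{a=0}^{n-1}\w(g,g^a,g).
\end{equation}
The right side determines the class of the restriction of $\w$ to $\langle g\rangle$.

For commuting $g,h$ put $X(g,h)=\tr(h\,|\,X_g)$. In this way we regard the Grothendieck group $R(G,\w)$ as a group of functions on commuting pairs. The $X_i$ are an orthonormal basis for the form
$$
\langle X,Y\rangle=\frac1{|G|}\sum_{gh=hg}X(g,h)\overline{Y(g,h)} .
$$
The $S$- and $T$-matrices are symmetric and unitary. They define a representation $\rho$ of $\SL_2(\BZ)$ on $R(G,\w)\otimes\BC$, in which $-1$ acts by the duality $X\mapsto X^*$. Its kernel contains a principal congruence subgroup $\Gamma(N)$ \cite{NS}.

When the cocycle is trivial we omit it. The group $R(H)$ is closed under {\em pointwise} multiplication of functions, and this is the only product on $R(H)$ that we use. We have $X^*(y,z)=X(y^{-1},z^{-1})$, and $\rho$ comes from the action of $\SL_2(\BZ)$ on the set $\Hom(\BZ^2,H)$ of commuting pairs.

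\begin{defn}
Let $\Lambda$ be $\BZ$ or $\BC$. We denote by $\cE_\Lambda(G,\w)$ the set of holomorphic functions $f$ from the upper half-plane to $R(G,\w)\otimes\BC$ such that
\begin{enumerate}
\item[(i)] $f(\gamma\tau)=\rho(\gamma)f(\tau)$ for all $\gamma\in\SL_2(\BZ)$;
\item[(ii)] the $q$-expansion of $f$ has finitely many negative exponents, and its coefficients lie in $R(G,\w)\otimes\Lambda$.
\end{enumerate}
We call $f$ {\em even} if every coefficient has the form $Y+Y^*$ with $Y\in R(G,\w)\otimes\Lambda$. The even functions form a submodule $\cE^{\ev}_\Lambda(G,\w)$. The {\em leading coefficient} of $f\ne0$ is its nonzero coefficient of lowest exponent.
\end{defn}

Every $f\in\cE_\Lambda$ satisfies $f^*=f$. Hence $2\cE_\Lambda\subseteq\cE_\Lambda^{\ev}$, and $\cE^{\ev}_\BZ$ is the group described in the introduction. We omit the subscript $\BZ$.

\begin{defn}
A {\em realization} of a modular category consists of a strongly rational VOA $W$ and a ribbon equivalence of the category with $W$-Mod. We require that the central charge $c$ is a positive multiple of 24, and that every simple module other than $W$ has positive lowest weight.

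If $W$ realizes $\cZ(G,\w)$ and $W_i$ corresponds to $X_i$, the {\em character} of $W$ is
$$
\chi_W=\sum_i\tr_{W_i}\big(q^{L(0)-c/24}\big)\,X_i .
$$
The $\Lambda$-span of all these characters is denoted by $\cC_\Lambda(G,\w)$.
\end{defn}

We use the following known results.
\begin{enumerate}
\item[(V1)] The character of a realization lies in $\cE(G,\w)$ \cite{Zh,Hu,DLN}. A tensor product of realizations realizes the Deligne product.

\item[(V2)] Let $W$ realize a modular category containing a connected \'etale algebra $A$ with trivial twist. Then $A$ is a VOA extending $W$, and it realizes the category of local $A$-modules. Restriction to $W$ corresponds to the forgetful functor \cite{HKL,CKM,ABD}.

\item[(V3)] Let $V$ be holomorphic, with central charge a positive multiple of 24, and let $G\le\Aut V$ be finite. Suppose that the simple twisted modules $V(g)$, $g\neq1$, have positive lowest weight. Then $V^G$ realizes $\cZ(G,\w)$, where $[\w]$ is the anomaly. The function $\chi_{V^G}(g,h;\tau)$ is the graded trace of $h$ for a $\theta_g$-projective action of $C_G(g)$ on $V(g)$, whose multiplicity spaces are the simple $V^G$-modules. The anomaly is compatible with restriction to subgroups and is multiplicative under tensor products \cite{Ki,DNR,Mc,CM,Ri}.

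Conversely, every realization of $\cZ(G,\w)$ has this form, where $V$ is the extension by the algebra of functions on $G$.

\item[(V4)] Let $V$ be holomorphic of central charge $c$. The twisted module of $V^{\otimes n}$ for an $n$-cycle is the space $V$, on which $L(0)-nc/24$ acts as $(L_V(0)-c/24)/n$. For a general permutation one takes the tensor product over the cycles \cite{BDM}.
\end{enumerate}

The holomorphic lattice VOA $V_{E_8^3}$ has character $j=q^{-1}+744+\cdots$. By (V1), $\cC_\Lambda(G,\w)$ is therefore a $\Lambda[j]$-submodule of $\cE_\Lambda(G,\w)$.

\section{Products And Gauging}\label{s3}

In the situation of (V2), the character of the extension is obtained from $\chi_W$ by applying the transpose of the matrix of the forgetful functor. We need two cases.

\begin{lem}\label{product}
Let $\phi:H\to H'$ be a homomorphism of finite groups. If $f\in\cC(H)$ and $f'\in\cC(H')$, then $f\cdot\phi^*f'\in\cC(H)$. In particular, $\cC(H)$ is closed under multiplication.
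\end{lem}

\begin{proof}
We may assume that $f$ and $f'$ are characters. The tensor product of the two realizations realizes $\cZ(H\times H')$. Let $\Delta\cong H$ be the graph of $\phi$. The functions on $(H\times H')/\Delta$ form a connected \'etale algebra. Its category of local modules is $\cZ(\Delta)$, and the forgetful functor is induction \cite{Da}. The transpose of induction is restriction to commuting pairs in $\Delta$. Now apply (V2).
\end{proof}

A {\em cover} of $(G,\w)$ is a triple $(H,\pi,b)$, where $\pi:H\to G$ is a surjection of finite groups and $b$ is a 2-cochain on $H$ with $\delta b=\pi^*\w$. A $D^\w(G)$-module $X$ gives a $D^{\pi^*\w}(H)$-module with $X_{\pi(y)}$ in degree $y$, on which $H$ acts through $\pi$. The gauge equivalence of \cite[Remark 2.1(ii)]{MN} turns this into an object $\pi^\sharp X$ of $\cZ(H)$. An element $z\in C_H(y)$ acts on $(\pi^\sharp X)_y=X_{\pi(y)}$ as
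\begin{equation}\label{sharp}
\beta(y,z)\,\pi(z),\qquad\text{where }\ \beta(y,z)=\frac{b(y,z)}{b(z,y)} .
\end{equation}
Define $\pi_!:R(H)\to R(G,\w)$ by $\langle\pi_!Y,X\rangle=\langle Y,\pi^\sharp X\rangle$.

\begin{lem}\label{gauge}
The map $\pi_!$ commutes with duality. It takes the character of a realization of $\cZ(H)$ to the character of a realization of $\cZ(G,\w)$.
\end{lem}

\begin{proof}
The pair $(\pi,b)$ defines a dominant tensor functor $\mathrm{Vec}_H\to\mathrm{Vec}_G^\w$, and $\pi^\sharp$ is the lift of its right adjoint to the centers. By \cite{BN}, $A=\pi^\sharp\mathbf 1$ is a connected \'etale algebra in $\cZ(H)$, and $\mathrm{Vec}_G^\w$ is the category of $A$-modules in $\mathrm{Vec}_H$. The twist of $A$ is trivial because $\beta(y,y)=1$.

Schauenburg's theorem \cite{Sc} identifies the center of the category of $A$-modules with the category of local $A$-modules in $\cZ(H)$. The forgetful functor is $\pi^\sharp$. It preserves duals because $A$ is \'etale. The second assertion now follows from (V2).
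\end{proof}

Complex conjugation of modules is a bijection between the simple objects of $\cZ(G,\w)$ and those of $\cZ(G,\w^{-1})$. We use it to identify the two Grothendieck groups, and extend the identification $\BC$-linearly. The modular representation for $\w^{-1}$ is then $\overline\rho$. For a trivial cocycle, conjugation gives the involution $\iota$ of $R(H)$ with $(\iota Y)(y,z)=Y(y,z^{-1})$.

If $(H,\pi,b)$ is a cover of $(G,\w)$, then $(H,\pi,b^{-1})$ is a cover of $(G,\w^{-1})$. By (\ref{sharp}), the associated map $\overline\pi_!$ is
\begin{equation}\label{conj}
\overline\pi_!=\pi_!\circ\iota .
\end{equation}

\section{Lattices And Permutation Orbifolds}\label{s4}

The first lemma is a version of the averaging argument of Conway and Thompson \cite{MH}.

\begin{lem}\label{long}
Let $J$ be an even positive-definite lattice and let $h>0$. For all large $s$, the genus of $J\oplus E_8^{3s}$ contains a lattice $J'$ such that $(\lambda,\lambda)/2>h$ for every nonzero $\lambda$ in the dual lattice $J'^*$.
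\end{lem}

\begin{proof}
Let $\kappa$ be half the rank. By Siegel's theorem \cite{Si}, a weighted average of the vector-valued theta series of the genus is the Eisenstein series $E_\kappa$ for the Weil representation, attached to the basis vector $e_0$ of the zero coset. This representation is unitary, so
$$
\|E_\kappa(\tau)-e_0\|\le\sum_{c>0,\ (c,d)=1}|c\tau+d|^{-\kappa}.
$$
As $\kappa\to\infty$, the right side tends to 0 uniformly on the line $\mathrm{Im}\,\tau=2$. Hence each of the finitely many Fourier coefficients with exponent in $(0,h]$ tends to 0. So for large $s$ the average number of dual vectors with $0<(\lambda,\lambda)/2\le h$ is less than 1.
\end{proof}

\begin{prop}\label{lattice}
Let $B$ be a finite abelian group and $x$ a simple object of $\cZ(B)$. Then $\cC(B)$ contains an even function with leading coefficient $x+x^*$.
\end{prop}

\begin{proof}
The category $\cZ(B)$ is the pointed category of the hyperbolic quadratic space $D=B\times\widehat B$; see \cite[\S10]{MN}. Let $L$ be an even positive-definite lattice of rank $n\in24\BZ$, with an isometry $L^*/L\cong D$. Then $V_L$ is a realization, with character $\Theta_L/\eta^n$, where $\Theta_L$ is the vector-valued theta series \cite{DL}.

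Such a lattice $L_0$ exists \cite{Ni}, and we may assume that it has $E_8$ as a direct summand. Represent $x$ by a vector orthogonal to this summand and add a root of $E_8$. We obtain a primitive vector $\lambda\in L_0^*$ representing $x$. Put $h=(\lambda,\lambda)/2$, $I=L_0\cap\BQ\lambda$ and $J=L_0\cap\lambda^\perp$.

The lattice $L_0$ is obtained from $I\oplus J$ by gluing along an isotropic subgroup of the discriminant form. Choose $J'$ as in Lemma \ref{long}. It has the same discriminant form as $J$, so the same subgroup gives an overlattice $L$ of $I\oplus J'$ with $L^*/L\cong D$. A vector $\mu\in L^*$ with $(\mu,\mu)/2\le h$ has zero component in $J'^*$. It therefore lies in $L^*\cap\BQ\lambda=L_0^*\cap\BQ\lambda=\BZ\lambda$. Thus
$$
\Theta_L=e_0+(x+x^*)q^h+\text{higher terms}.
$$

If the rank $n$ of $L$ is large enough, Lemma \ref{long} applied to $L_0$ also gives a lattice $L'$ of rank $n$ with $L'^*/L'\cong D$, such that all exponents of $\Theta_{L'}-e_0$ exceed $h$. Then $(\Theta_L-\Theta_{L'})/\eta^n$ has the required leading coefficient. It is even because the nonzero vectors occur in pairs $\pm\mu$.
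\end{proof}

For an element $k$ of a finite group $H$, let $\varepsilon_k(y,z)$ be 1 if $\langle y\rangle$ is conjugate to $\langle k\rangle$, and 0 otherwise. This function is a sum of classes $[y,1]$, so it lies in $R(H)$.

\begin{prop}\label{perm}
The category $\cZ(H)$ has a realization. For each $k\in H$, the group $\cC(H)$ contains a function with leading coefficient $\varepsilon_k$.
\end{prop}

\begin{proof}
For a finite $H$-set $\Omega$ and $y\in H$, let $\nu_\Omega(y)$ be the sum of the reciprocals of the lengths of the cycles of $y$ on $\Omega$.

Suppose that $\Omega$ is faithful. Then $H$ acts on $(V_{E_8^3})^{\otimes\Omega}$, and its diagonal action on the $|H|$-th tensor power of this VOA has trivial anomaly. By (V3) and (V4) we obtain a realization of $\cZ(H)$. The lowest weight space of the $y$-twisted module is one-dimensional, and $L(0)-c/24$ acts on it by $-|H|\nu_\Omega(y)$. The group $C_H(y)$ acts there by a linear character. Let $P_\Omega\in\cC(H)$ be the $|H|$-th power of the character of this realization. Then
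\begin{equation}\label{POmega}
P_\Omega(y,z;\tau)=q^{-|H|^2\nu_\Omega(y)}\,(1+\text{higher terms}).
\end{equation}

Let $J_2$ be Jordan's totient, so that $J_2(d)>0$ and $\sum_{d\mid n}J_2(d)=n^2$. We have
$$
|\langle y\rangle|^2\,\nu_\Omega(y)=\sum_{a\in\Omega}|\mathrm{Stab}_{\langle y\rangle}(a)|^2=\sum_{U\le\langle y\rangle}J_2(|U|)\,|\Omega^U| .
$$
The table of marks of $H$ is invertible over $\BQ$, and the last expression is an invertible triangular transform of the marks at cyclic subgroups. So the $\nu_\Omega$ span the rational functions on the set of conjugacy classes of cyclic subgroups. Hence there are $H$-sets $\Omega,\Omega'$ such that $\nu_\Omega-\nu_{\Omega'}$ is a positive multiple of $\varepsilon_k$. After adding a regular orbit to each, both are faithful. By (\ref{POmega}), $P_\Omega/P_{\Omega'}$ has leading coefficient $\varepsilon_k$.

It remains to clear the denominator. Consider the polynomial
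$$
\prod_{yz=zy}\big(Y-P_{\Omega'}(y,z;\tau)\big)
$$
in the variable $Y$. Its coefficients are invariant under $\SL_2(\BZ)$. Their $q$-expansions are integral: for fixed $y$ the Fourier coefficients of $P_{\Omega'}(y,\cdot\,)$ are virtual characters of $C_H(y)$, and Galois conjugation permutes the factors. So the polynomial lies in $\BZ[j][Y]$. By (\ref{POmega}) its constant term is $\pm m(j)$ with $m$ monic.

Since $P_{\Omega'}$ is a root, $m(j)=P_{\Omega'}\,Q(P_{\Omega'})$ for some $Q\in\BZ[j][Y]$. The function
$$
m(j)^2P_\Omega/P_{\Omega'}=P_\Omega\,P_{\Omega'}\,Q(P_{\Omega'})^2
$$
lies in $\cC(H)$ by Lemma \ref{product}, and has leading coefficient $\varepsilon_k$.
\end{proof}

\section{Leading Terms}\label{s5}

\begin{lem}\label{good}
Let $\Pi$ be a finitely generated virtually free group, and $\phi:\Pi\to G$ a homomorphism such that $\phi^*\w$ is a coboundary. Then $\phi$ factors through a finite quotient of $\Pi$ on which the pullback of $\w$ is a coboundary.
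\end{lem}

\begin{proof}
The roots of unity form a direct factor of $\BC^*$, and the cohomology of $\Pi$ commutes with direct limits of coefficients. So $\phi^*\w$ is trivial in $H^3(\Pi,\mu_n)$ for some $n$. The group $\Pi$ is good in the sense of Serre \cite[I, \S2.6]{Se}. This means that its cohomology with finite coefficients is the direct limit of that of its finite quotients.
\end{proof}

\begin{prop}\label{induced}
Let $g\in G$. Let $C$ be a subgroup of $C_G(g)$ containing $g$, and let $\lambda$ be a one-dimensional $\theta_g$-projective representation of $C$. Put $Y=[g,\Ind_C^{C_G(g)}\lambda]$. Then there is a cover $(H,\pi,b)$ of $(G,\w)$ such that $\pi_!\,\cC(H)$ contains an even function with leading coefficient $Y+Y^*$.
\end{prop}

\begin{proof}
We first construct the cover. By Lemma \ref{good}, applied to a free group, there is a finite group $\widetilde C$ mapping onto $C$ on which $\w$ becomes a coboundary. Map $\BZ\times\widetilde C$ to $G$ by sending the generator of $\BZ$ to $g$. In the decomposition
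$$
H^3(\BZ\times\widetilde C,\BC^*)=H^3(\widetilde C,\BC^*)\times H^2(\widetilde C,\BC^*),
$$
the components of the pullback of $\w$ are the pullbacks of $\w$ and of $\theta_g$. The second is trivial because $\lambda$ exists. By Lemma \ref{good}, the map factors through a group $K=\BZ/n\times\widetilde C$ on which $\w$ becomes a coboundary. Let $g_1\in K$ be the generator of $\BZ/n$.

Choose a finitely generated free group $F$ mapping onto $G$. The free product $K*F$ is virtually free, and $H^3(K*F,\BC^*)=H^3(K,\BC^*)$. So $K*F\to G$ factors through a finite quotient $H_1$ on which $\w$ becomes a coboundary $\delta b$. Replace $H_1$ by the image of $K*F$ in $H_1\times K$, where the map to $K$ kills $F$. Then $K$ is a subgroup of $H_1$, and there is a retraction $H_1\to K$.

Let $r$ be a prime not dividing $|H_1|$, and put
$$
M=\BF_r[H_1/K],\qquad H=M\rtimes H_1 .
$$
Let $\pi$ be the composite $H\to H_1\to G$, and pull $b$ back to $H$. This is the cover.

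Let $v\in M$ be the basis vector of the coset $K$, and put $k=vg_1$. The elements $v$ and $g_1$ commute and have coprime orders, so
$$
K\subseteq C_H(k)\subseteq C_H(v)=M\rtimes K .
$$
Multiplication by $\beta(g_1,\cdot\,)$ turns $\theta_g$-projective representations of $C$ into linear representations of $K$. In particular $\widetilde\lambda(z)=\beta(g_1,z)\lambda(\pi(z))$ is a linear character of $K$. We regard it as a character of $H$ through the retraction.

The cochain $b$ comes from $H_1$. Hence, by (\ref{sharp}), $C_H(k)$ acts on $(\pi^\sharp X)_k=X_g$ through its quotient $K$, and
$$
\langle[k,\widetilde\lambda],\pi^\sharp X\rangle=\dim\Hom_C(\lambda,X_g)=\langle Y,X\rangle
$$
for every object $X$. That is,
\begin{equation}\label{push}
\pi_![k,\widetilde\lambda]=Y .
\end{equation}

The augmentation of $M$ and the retraction onto $K$ give a homomorphism $\phi:H\to B=\BF_r\times K^{\rm ab}$. It is injective on $\langle k\rangle$, and $\widetilde\lambda$ factors through it. Let $x$ be the simple object $[\phi(k),\widetilde\lambda]$ of $\cZ(B)$. If $y$ is conjugate to a power $k^a$ and $\phi(y)=\phi(k)$, then $k^a=k$. Therefore
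$$
\varepsilon_k\cdot\phi^*x=[k,\widetilde\lambda].
$$

Take $u\in\cC(H)$ with leading coefficient $\varepsilon_k$, by Proposition \ref{perm}. Take an even $f\in\cC(B)$ with leading coefficient $x+x^*$, by Proposition \ref{lattice}. The function $u\cdot\phi^*f$ lies in $\cC(H)$ by Lemma \ref{product}. It is even since $u^*=u$, and its leading coefficient is $[k,\widetilde\lambda]+[k,\widetilde\lambda]^*$. By (\ref{push}) and Lemma \ref{gauge}, its image under $\pi_!$ has the required properties.
\end{proof}

\begin{cor}\label{fg}
There is a finite set of covers of $(G,\w)$ with the following property. Let $\cD_\Lambda\subseteq\cC_\Lambda(G,\w)$ be the sum of the corresponding modules $\pi_!\,\cC_\Lambda(H)$. Then $\cE^{\ev}_\Lambda/(\cD_\Lambda\cap\cE^{\ev}_\Lambda)$ is a finitely generated $\Lambda$-module. In particular, there is a monic polynomial $m$ over $\Lambda$ such that
$$
2\,m(j)\,\cE_\Lambda(G,\w)\subseteq\cD_\Lambda .
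$$
\end{cor}

\begin{proof}
Let $X_i=[g,\xi]$ be simple. Regard $\xi$ as a representation of a finite central extension of $C_G(g)$ by roots of unity. These roots of unity and a lift of $g$ generate a central subgroup $Z$.

By Brauer's theorem, $\xi$ is an integral combination of representations induced from linear characters of subgroups $U$. Inducing first from $U$ to $UZ$, we may assume that each $U$ contains $Z$. We may then discard the terms on which $Z$ does not act as it does on $\xi$. Thus $X_i$ is an integral combination of objects $Y$ as in Proposition \ref{induced}, all with the same twist as $X_i$.

The leading exponents of the functions supplied by that proposition are then congruent modulo $\BZ$. Multiply by powers of $j$ to make them equal, and take the same integral combination. We obtain an even function
$$
f_i=(X_i+X_i^*)\,q^{-t_i}+\text{higher terms}.
$$
Only finitely many covers are needed for all the $f_i$ together, and we take these. Then $f_i\in\cD_\BZ$.

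Put $t=\max_i t_i$. Suppose that $f\in\cE^{\ev}_\Lambda$ has leading exponent $-s<-t$. Its leading coefficient is a $\Lambda$-combination of those $X_i+X_i^*$ for which $s-t_i\in\BZ$. Subtracting a combination of the $j^{s-t_i}f_i$ removes the leading term. The exponents have bounded denominators, so after finitely many steps we reach an even function with all exponents at least $-t$.

Modular functions with this bound on their exponents form a finite-dimensional space, and the integral ones form a discrete subgroup of it. This proves the first assertion. The second follows from the Cayley--Hamilton theorem, applied to multiplication by $j$.
\end{proof}

\section{Hecke Operators}\label{s6}

Let $N$ be a positive multiple of 6, and let $\ell$ be a prime with $\ell\equiv-1\pmod N$. Put $d=\mathrm{diag}(1,-1)$. Let $\mathcal M$ be the set of integral matrices of determinant $\ell$ that are congruent to $d$ modulo $N$. For a vector-valued function $f$ invariant under $\Gamma(N)$, define
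$$
(T_\ell f)(\tau)=\sum_{A\in\Gamma(N)\backslash\mathcal M}f(A\tau)=f(\ell\tau)+\sum_{a=0}^{\ell-1}f\Big(\frac{\tau+Na}{\ell}\Big).
$$
This operator commutes with constant matrices. It preserves integrality, since it sends $\sum c_nq^{n/N}$ to $\sum c_nq^{\ell n/N}+\ell\sum c_{\ell n}q^{n/N}$.

Suppose that $\rho$ is trivial on $\Gamma(N)$. For $\gamma\in\SL_2(\BZ)$ we have $\mathcal M\gamma=(d\gamma d)\mathcal M$. We also have $\rho(d\gamma d)=\overline{\rho(\gamma)}$, as one checks on $S$ and $T$. Therefore $T_\ell$ maps each of $\cE_\Lambda(G,\w)$ and $\cE_\Lambda(G,\w^{-1})$ into the other.

Let $\Phi_n\in\BZ[X,Y]$ be the modular polynomial for cyclic isogenies of degree $n$. For a polynomial $\varphi$ over $\Lambda$ we have $T_\ell(\varphi(j))=\varphi_\ell(j)$. Here $\varphi_\ell\in\Lambda[X]$ is the sum of the values of $\varphi$ at the $\ell+1$ roots $Y$ of $\Phi_\ell(X,Y)$.

\begin{lem}\label{back}
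Write $\Phi_{\ell^2}(X,Y)=\sum_sX^s\psi_s(Y)$. For $f\in\cE_\Lambda(G,\w)$ and any polynomial $\varphi$ over $\Lambda$,
$$
\sum_s j^s\,T_\ell\Big(\varphi(j)\,T_\ell\big(\psi_s(j)f\big)\Big)=\Phi_{\ell^2}(j,j)\,\varphi_\ell(j)\,f .
$$
\end{lem}

\begin{proof}
The value of the left side at $\tau$ is
$$
\sum_{A,A'\in\Gamma(N)\backslash\mathcal M}\varphi\big(j(A\tau)\big)\,\Phi_{\ell^2}\big(j(\tau),j(A'A\tau)\big)\,f(A'A\tau).
$$
The matrix $A'A$ has determinant $\ell^2$. If it is primitive, the term vanishes. For each $A$ there is exactly one coset $A'$ for which it is not primitive. In that case $A'A=\ell\gamma$, with $\gamma\in\SL_2(\BZ)$ and $\gamma\equiv-1\pmod N$. So $j(A'A\tau)=j(\tau)$ and $f(A'A\tau)=f(\tau)$.
\end{proof}

\begin{prop}\label{hecke}
If $|H|$ divides $N$, then $(\ell-1)\,T_\ell\,\iota$ maps $\cC(H)$ into itself.
\end{prop}

\begin{proof}
Let $\chi$ be the character of a realization $V^H$ of $\cZ(H)$, written as in (V3). The realization with character $\chi^\ell$ given by Lemma \ref{product} is $W=(V^{\otimes\ell})^H$. Its simple modules $W_X$ are the multiplicity spaces for the diagonal actions of the groups $C_H(y)$ on $V(y)^{\otimes\ell}$.

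The cyclic permutation $\sigma$ of the tensor factors acts on each $W_X$. For $a\not\equiv0\pmod\ell$, the graded trace of $z\sigma^a$ on $V(y)^{\otimes\ell}$ is
$$
\chi(y,z^\ell;\ell\tau)=(\iota\chi)(y,z;\ell\tau).
$$
So the graded trace of $\sigma^a$ on $W_X$ is the component $(\iota\chi)_X(\ell\tau)$.

Now let $H\times\langle\sigma\rangle$ act on $V^{\otimes\ell}$, and let $c$ be the central charge of $V$. The graded dimension of the $z\sigma^a$-twisted module is, up to a nonzero constant, the $S$-transform of $\chi(1,z^\ell;\ell\tau)$ \cite{DLM}. Its exponents are at least $-c/(24\ell)>-\ell c/24$, so the positivity hypothesis of (V3) holds.

The anomaly is trivial on $H$. It is trivial on $\langle\sigma\rangle$ by (\ref{level}), since by (V4) the $\sigma$-twisted weights lie in $\frac1\ell\BZ$. As $\ell$ is prime to $|H|$, the anomaly is trivial. Thus $W^{\langle\sigma\rangle}$ realizes $\cZ(H)\boxtimes\cZ(\langle\sigma\rangle)$, and $W$ is its extension by the algebra of functions on $\langle\sigma\rangle$. After composing with an autoequivalence of the first factor, we may assume that the resulting equivalence of $\cZ(H)$ with $W$-Mod is the one above.

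Let $F$ be the character of this realization. Write $F_X(s,s';\tau)$ for its component at a simple object $X$ of $\cZ(H)$ and a pair $s,s'\in\langle\sigma\rangle$. Then $F_X(1,\sigma^a;\tau)$ is the graded trace of the $a$-th power of an operator on $W_X$ which implements $\sigma$ and has $\ell$-th power 1. By Schur's lemma there is an $\ell$-th root of unity $\zeta_X$ with
$$
F_X(1,\sigma^a;\tau)=\zeta_X^{\,a}\,(\iota\chi)_X(\ell\tau)\qquad(a\not\equiv0).
$$

The group $\Gamma(N)$ acts trivially on $R(H)$ and maps onto $\SL_2(\BF_\ell)$. Its subgroup $\Gamma'=\Gamma(N)\cap\Gamma_0(\ell)$ permutes the pairs $(1,\sigma^a)$, $a\not\equiv0$, transitively. It also fixes the nonzero function $(\iota\chi)_X(\ell\tau)$. Hence $\zeta_X=\zeta_X^2$, and $\zeta_X=1$.

Since $\Gamma(N)$ is transitive on the pairs $(s,s')\ne(1,1)$, we conclude that
$$
\sum_{(s,s')\ne(1,1)}F_X(s,s';\tau)=(\ell-1)\sum_{\gamma\in\Gamma'\backslash\Gamma(N)}(\iota\chi)_X(\ell\cdot\gamma\tau)=(\ell-1)\,(T_\ell\iota\chi)_X(\tau).
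$$
Apply Lemma \ref{gauge} to the projection $H\times\langle\sigma\rangle\to H$, with $b=1$. It shows that
$$
\frac1\ell\sum_{s,s'}F(s,s')=\frac1\ell\Big(\chi^\ell+(\ell-1)\,T_\ell\iota\chi\Big)
$$
lies in $\cC(H)$. So does $\chi^\ell$, and the proposition follows.
\end{proof}

\section{The Group Generated By The Characters}\label{s7}

\begin{lem}\label{isogeny}
Let $\BF$ be $\BC$, or the algebraic closure of $\BF_p$ for an odd prime $p$. Let $E$ be an elliptic curve over $\BF$ which is not supersingular, and put $x=j(E)$. Let $m\in\BF[Y]$ be nonzero, and let $N$ be a positive multiple of 6. Then there are a prime $\ell\equiv-1\pmod N$ and an integer $t\geq0$ such that, for $\varphi(Y)=Y^tm(Y)$,
$$
(\ell-1)\,\Phi_{\ell^2}(x,x)\,\varphi_\ell(x)\ne0\quad\text{in }\BF .
$$
\end{lem}

\begin{proof}
The ring $\mathcal O=\End E$ is $\BZ$ or an imaginary quadratic order. Enlarge $N$ so that it is divisible by the discriminant of $\mathcal O$, and by $p$ if the characteristic is $p$. Let $\ell\equiv-1\pmod N$ be prime. Then $\ell$ and $\ell-1$ are nonzero in $\BF$. Moreover $\mathcal O/\ell\mathcal O$ is a field, because the quadratic character of an imaginary quadratic field is odd. Consequently,
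\begin{equation}\label{inert}
\text{an endomorphism of $E$ of degree divisible by $\ell$ lies in $\ell\mathcal O$.}
\end{equation}
In particular $E$ has no cyclic endomorphism of degree $\ell^2$, so $\Phi_{\ell^2}(x,x)\ne0$.

By (\ref{inert}), no endomorphism has degree $\ell\ell'$ for two distinct primes of this kind. A given curve is therefore $\ell$-isogenous to $E$ for at most one such $\ell$. By Dirichlet's theorem we can choose $\ell$ so that $m(j(E/U))\ne0$ for all subgroups $U\subset E$ of order $\ell$.

Let $\alpha_1,\alpha_2:E\to E'$ be isogenies of degree $\ell$. By (\ref{inert}), $\widehat\alpha_2\alpha_1=\ell u$ with $u\in\Aut E$, and so $\alpha_1=\alpha_2u$. Thus the subgroups $U$ with a given value $y$ of $j(E/U)$ form one orbit of $\Aut E/\{\pm1\}$. This group has order at most 3, and it is trivial in characteristic 3 because $E$ is ordinary. So the size $w_y$ of the orbit is nonzero in $\BF$.

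We now have $\varphi_\ell(x)=\sum_yw_y\,m(y)\,y^t$, where the $y$ are distinct and every $w_ym(y)$ is nonzero. By Vandermonde's determinant, this sum is nonzero for some $t$.
\end{proof}

\begin{thm}\label{main}
Let $G$ be a finite group and $\w$ a 3-cocycle on $G$.
\begin{enumerate}
\item[\rm (a)] $\cC_\BC(G,\w)=\cE_\BC(G,\w)$.
\item[\rm (b)] $\cC(G,\w)\cap\cE^{\ev}(G,\w)$ has finite index in $\cE^{\ev}(G,\w)$.
\item[\rm (c)] Let $p$ be an odd prime. Let $s_p\in\BZ[X]$ be a lift of the polynomial over $\BF_p$ whose roots are the supersingular $j$-invariants. Then the $p$-primary part of $\cE(G,\w)/\cC(G,\w)$ is finite, and it is annihilated by a power of $s_p(j)$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $\mathfrak a_\Lambda\subseteq\Lambda[j]$ be the annihilator of $\cE_\Lambda(G,\w)/\cC_\Lambda(G,\w)$.

Apply Corollary \ref{fg} to $(G,\w^{-1})$. It gives finitely many covers, a module $\cD_\Lambda=\sum\overline\pi_!\,\cC_\Lambda(H)$ and a monic polynomial $m$ with
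$$
2\,m(j)\,\cE_\Lambda(G,\w^{-1})\subseteq\cD_\Lambda .
$$
Choose $N$ divisible by 6 and by the orders of these groups $H$, and such that $\rho$ is trivial on $\Gamma(N)$. Let $\ell\equiv-1\pmod N$ be prime. By (\ref{conj}) we have $T_\ell\,\overline\pi_!=\pi_!\,T_\ell\,\iota$. Proposition \ref{hecke} and Lemma \ref{gauge} then give
$$
(\ell-1)\,T_\ell\,\cD_\Lambda\subseteq\cC_\Lambda(G,\w).
$$

Let $f\in\cE_\Lambda(G,\w)$ and $\varphi(Y)=Y^tm(Y)$. Each function $T_\ell(\psi_s(j)f)$ in Lemma \ref{back} lies in $\cE_\Lambda(G,\w^{-1})$, so its product with $2\varphi(j)$ lies in $\cD_\Lambda$. That lemma therefore shows that
\begin{equation}\label{ann}
2\,(\ell-1)\,\Phi_{\ell^2}(j,j)\,\varphi_\ell(j)\in\mathfrak a_\Lambda
\end{equation}
for all such $\ell$ and all $t\ge0$.

By Lemma \ref{isogeny} with $\BF=\BC$, the polynomials (\ref{ann}) have no common complex zero. For $\Lambda=\BC$ this gives $\mathfrak a_\BC=\BC[j]$, which is (a).

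For $\Lambda=\BZ$ it shows that $\mathfrak a_\BZ$ contains a nonzero integer. So $\cE^{\ev}/(\cC\cap\cE^{\ev})$ is a torsion group. It is finitely generated by Corollary \ref{fg} applied to $(G,\w)$, and hence it is finite. This is (b).

Finally let $p$ be odd. Since $2\cE\subseteq\cE^{\ev}$, the $p$-primary part of $\cE/\cC$ is finite. The polynomial $m$ is monic, so it is nonzero modulo $p$. By Lemma \ref{isogeny}, every common zero of the polynomials (\ref{ann}) in characteristic $p$ is supersingular. Hence every maximal ideal of $\BZ[j]$ containing $p$ and $\mathfrak a_\BZ$ contains $s_p(j)$. This proves (c).
\end{proof}

\section{Isospectral Orbifolds}\label{s8}

Let $\chi$ be the character of a realization $V^G$. The functions $\chi(1,h;\tau)$ are the McKay--Thompson series of $V$. They describe $V$ as a graded $G$-module.

\begin{thm}\label{iso}
Let $\w$ and $\w'$ be 3-cocycles on a finite group $G$. The following are equivalent.
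\begin{enumerate}
\item[\rm (i)] The restrictions of $\w$ and $\w'$ to each cyclic subgroup are cohomologous.
\item[\rm (ii)] There are realizations of $\cZ(G,\w)$ and $\cZ(G,\w')$ with the same McKay--Thompson series.
\item[\rm (iii)] There are realizations of $\cZ(G,\w)$ and $\cZ(G,\w')$ whose characters satisfy
$$\chi'(g,h;\tau)=\zeta(g,h)\,\chi(g,h;\tau)$$
for all commuting pairs, where the $\zeta(g,h)$ are roots of unity and $\zeta(1,h)=1$.
\end{enumerate}
\end{thm}

\begin{proof}
Clearly (iii) implies (ii).

Assume (ii). We have $\chi(g,1;\tau)=\chi(1,g;-1/\tau)$, and likewise for $\chi'$. So the two $g$-twisted modules have the same graded dimension. By (\ref{level}), their weights determine the classes of $\w$ and $\w'$ on $\langle g\rangle$. This gives (i).

Assume (i). Let $F$ be a finitely generated free group mapping onto $G$. By Lemma \ref{good}, the map factors through a finite quotient $H_0$ on which $\w$ and $\w'$ become coboundaries $\delta b$ and $\delta b'$.

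We claim that $F\to H_0$ factors through a finite quotient $H$ such that every commuting pair in $H$ generates a cyclic subgroup of $H_0$. If not, then by compactness the profinite completion of $F$ contains a commuting pair with noncyclic image in $H_0$. But a closed abelian subgroup of a free profinite group has cohomological dimension at most 1, so it is procyclic \cite{Se}. This proves the claim.

Pulling back $b$ and $b'$, we obtain covers $(H,\pi,b)$ and $(H,\pi,b')$. Let $f$ be the character of a realization of $\cZ(H)$, which exists by Proposition \ref{perm}. By Lemma \ref{gauge} the two covers give realizations of $\cZ(G,\w)$ and $\cZ(G,\w')$. Let $\chi$ and $\chi'$ be their characters. Then
\begin{equation}\label{sum}
\chi(g,h;\tau)=\frac1{|\ker\pi|}\sum_{(y,z)}\beta(y,z)^{-1}f(y,z;\tau),
\end{equation}
where $(y,z)$ runs over the commuting lifts of $(g,h)$. Indeed, $\beta^{-1}f$ is a trace function on $D^{\pi^*\w}(H)$, so the right side is a trace function on the semisimple algebra $D^\w(G)$. By (\ref{sharp}), it has the same inner product as $\pi_!f$ with each $X_i$. The same formula holds for $\chi'$, with $\beta'$ in place of $\beta$.

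If $U=\langle g,h\rangle$ is not cyclic, both sums are empty, and we take $\zeta(g,h)=1$. If $U$ is cyclic, choose a 2-cochain $e$ on $U$ with $\delta e=\w'/\w$. Each pair $(y,z)$ in (\ref{sum}) generates a cyclic subgroup of $H_0$ which maps onto $U$. On this subgroup $b'/(b\cdot\pi^*e)$ is a 2-cocycle. It is therefore a coboundary, and in particular symmetric. Hence
$$
\frac{\beta'(y,z)}{\beta(y,z)}=\frac{e(g,h)}{e(h,g)},
$$
independently of the lift. So (iii) holds with $\zeta(g,h)=e(h,g)/e(g,h)$.
\end{proof}

\begin{example}
Let $G=(\BZ/3)^3$ and $\w(x,y,z)=\exp(2\pi i\,x_1y_2z_3/3)$. A class in $H^1(\BZ/3,\BF_3)$ has square zero, so $\w$ is a coboundary on every cyclic subgroup. The cocycle $\theta_g$ is not symmetric for $g\ne1$, so $D^\w(G)$ is noncommutative, whereas $D(G)$ is commutative; compare \cite[Corollary 3.6]{MN}.

By Theorem \ref{iso}, there are holomorphic VOAs $V$ and $V'$ with faithful actions of $G$, with anomalies $1$ and $[\w]$, which are isomorphic as graded $G$-modules. Their twisted modules also have the same graded dimensions. Every simple $V^G$-module is a simple current, while $V'^{\,G}$ has simple modules of quantum dimension 3. So the two orbifolds are not physically equivalent.
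\end{example}

\end{document}
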